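\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\uw}{\underline w}
\newcommand{\hrho}{\hat\rho}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Auteq}{\operatorname{Auteq}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pin}{\operatorname{in}}
\newcommand{\pout}{\operatorname{out}}

\begin{document}

\title[Faithfulness and entropy in the LG/CY correspondence]
{Faithfulness and Entropy of the Monodromy Action\\
in the Landau-Ginzburg/Calabi-Yau Correspondence}
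\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiodo, Iritani and Ruan lifted the monodromy of the LG/CY correspondence to an
action on the derived category of a Calabi-Yau hypersurface in a weighted
projective space, and asked whether this action is faithful. We determine all
weights for which the categorical entropy of a loop is comparable to its
hyperbolic length in the K\"ahler moduli space: the two smallest weights must
equal one, and each further weight must be less than the sum of its
predecessors. For these weights the action is faithful. It is not faithful if
some weight after the first exceeds the sum of its predecessors. The hypersurface
may be an orbifold, and no Gorenstein condition is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $W(x_1,\dots,x_N)$, $N\ge3$, be a weighted homogeneous polynomial with an
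isolated critical point at the origin. We list its coprime weights in increasing
order, $w_1\le\dots\le w_N$, and suppose that its degree is $d=w_1+\dots+w_N$.
Then $X_W=\{W=0\}\subset\PP(\uw)$ is a smooth Calabi-Yau stack of dimension
$n=N-2$.

Under the Gorenstein condition $w_j\mid d$, Chiodo-Iritani-Ruan
\cite[Theorems 1.1, 1.2]{CIR} joined the ambient Gromov-Witten theory of $X_W$
and the narrow FJRW theory of $W$, in genus zero, into a single $D$-module on the
K\"ahler moduli space $\cM=\PP(1,d)\setminus\{\text{2 points}\}$. They showed that
its monodromy $\rho$ lifts to a homomorphism
\[
\hrho\colon\pi_1(\cM)\longrightarrow\Auteq(D^b(X_W))/[2],
\]
and they left open whether $\hrho$ is injective. The enumerative half of the
correspondence now has all-genus versions for the quintic \cite{GJR,Fermat}. This
paper strengthens the categorical half. The homomorphism $\hrho$ exists without
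the Gorenstein condition, and we do not impose it.

The orbifold $\cM$ is hyperbolic. A loop $\gamma$ therefore has a translation
length $\ell(\gamma)$, which is positive precisely when $\gamma$ is freely
homotopic to a closed geodesic. It also has an entropy $h(\gamma)$, the exponential
growth rate of Hom spaces under iteration of $\hrho(\gamma)$ \cite{DHKK}. The
comparison of the two is governed by the condition
\begin{equation}\label{eq:star}\tag{$*$}
w_1=w_2=1,\qquad w_j<w_1+\dots+w_{j-1}\quad\text{for }3\le j\le N.
\end{equation}

\begin{thm}[Theorem \ref{thm:metric}]\label{thm:intro1}
If \eqref{eq:star} holds, there is a constant $C>0$ such that
\[
C^{-1}\ell(\gamma)\le h(\gamma)\le C\,\ell(\gamma)
\qquad\text{for all }\gamma\in\pi_1(\cM).
\]
If \eqref{eq:star} fails, some closed geodesic in $\cM$ has entropy zero.
\end{thm}

\begin{thm}[Theorem \ref{thm:kernel}]\label{thm:intro2}
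{\rm(i)} If \eqref{eq:star} holds, then $\hrho$ is injective.

{\rm(ii)} If $w_1>1$, or $w_j>w_1+\dots+w_{j-1}$ for some $j\ge2$, or
$2w_N=d$, then $\hrho$ is not injective.
\end{thm}

We also compute the kernel for the double covers ($2w_N=d$) with $N\ge4$ whose
other weights satisfy \eqref{eq:star}. Condition \eqref{eq:star} holds for every
ordinary projective space. It holds as well for orbifolds such as the octic
fourfold in $\PP(1,1,1,1,2,2)$ and the septic threefold in the non-Gorenstein space
$\PP(1,1,1,1,3)$.

Theorem \ref{thm:intro1} covers every weight system, but Theorem
\ref{thm:intro2} falls short of a complete criterion. We do not decide
injectivity when \eqref{eq:star} fails only through equalities
$w_j=w_1+\dots+w_{j-1}$ with $j<N$. For Gorenstein threefolds the outcome is as
follows. The map $\hrho$ is injective for $(1,1,1,1,1)$ and $(1,1,1,1,2)$. The
three systems $(1,1,1,3,3)$, $(1,1,2,2,2)$, $(1,1,2,4,4)$ remain undecided. For all
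the others $\hrho$ has a kernel.

The closest earlier result is due to Brav-Thomas \cite{BT}. They proved by
ping-pong that $\rho$ is injective for the quintic, and deduced that the tensor
product by $\cO(1)$ and the twist by $\cO$ generate a dihedral Artin group. They
also determined the image of $\rho$ for the octic in $\PP(1,1,1,1,4)$.
Bajpai-Dona-Nitsche \cite{BDN} carried this method to rank six, including the
septic fivefold. Such linear arguments cannot give our theorems, because $\rho$
often has a kernel under \eqref{eq:star}; see Corollary \ref{cor:torelli}.
For K3 surfaces of Picard rank one, the autoequivalence group was computed by
Bayer-Bridgeland \cite{BB}; see also \cite{NVdB,NT}. Categorical criteria for
spherical twists to generate a free group were given by Keating \cite{Keating},
Volkov \cite{Volkov} and Kim \cite{Kim}. Entropy was computed by Kikuta
\cite{Kikuta} for curves, and by Fan \cite{Fan} for one particular loop on
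Calabi-Yau manifolds.

\subsection{The method}
The group $\pi_1(\cM)$ is the free product of the local monodromy groups at the
large radius limit and at the LG point. The branes permuted by the first factor
are line bundles, and their morphisms form the coordinate ring of $X_W$. The
branes permuted by the second are Koszul matrix factorizations, and their
morphisms form an exterior algebra. As in ping-pong, we read a reduced word one
syllable at a time. At each syllable we compose a given non-zero morphism on both
sides so that it stays non-zero. At large radius this is possible because the
coordinate ring is a domain. At the LG point it is possible because, under
\eqref{eq:star}, every integer from $0$ to $d-2$ is a sum of some of
$w_3,\dots,w_N$. Counting independent choices gives lower bounds for Hom spaces.

\subsection{Plan of the paper}
Section \ref{sec:setup} describes the action and states the results precisely.
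Section \ref{sec:triangular} contains the local computations. Section
\ref{sec:global} combines them into a global estimate and deduces injectivity.
Section \ref{sec:relations} constructs relations and geodesics of entropy zero,
and finishes the proofs.

\vspace{10pt}
\noindent{\bf Notation}

\vspace{6pt}
\begin{tabular}{ll}
$X$, $n$ & the stack $X_W$ and its dimension $N-2$\\
$R$, $S$ & the graded rings $\CC[x_1,\dots,x_N]$ and $R/(W)$\\
$w(I)$ & $\sum_{j\in I}w_j$, for $I\subset\{1,\dots,N\}$\\
$\Hom^*(A,B)$, $\hom(A,B)$ & $\bigoplus_p\Hom(A,B[p])$ and its dimension\\
$C$ & a positive constant depending only on $W$ and on\\
& the base point; it may change from line to line
\end{tabular}

\section{The monodromy action and main statements}\label{sec:setup}

\subsection{The K\"ahler moduli space}\label{subsec:moduli}
Put $\Gamma=\pi_1(\cM)$. Let $a=\gamma_{\rm CY}^{-1}$ and
$t=\gamma_{\rm con}^{-1}$ be the loops of \cite{CIR} around the large radius limit
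and the conifold point, and put $c=(at)^{-1}$. Then $c$ has order $d$, and
\begin{equation}\label{eq:group}
\Gamma=\langle a\rangle*\langle c\rangle=\langle t\rangle*\langle c\rangle,\qquad
ca=t^{-1},\qquad ac=at^{-1}a^{-1},\qquad a^{-1}=tc.
\end{equation}
The group $\Gamma$ acts on the hyperbolic plane $\HH$ as the
$(d,\infty,\infty)$ triangle group, with quotient $\cM$. Fix $o\in\HH$, and set
$\ell(\gamma)=\lim_m\frac1m\dist(o,\gamma^mo)$. An element of infinite order is
hyperbolic, i.e.\ has $\ell>0$, unless it is conjugate to a power of $a$ or $t$.

The elements $t_i=c^{i-1}tc^{1-i}$, $0\le i<d$, freely generate a normal subgroup
of $\Gamma$. \emph{A non-trivial word in the $t_i$ with total exponent zero is
hyperbolic.} Indeed, it has infinite order and is killed by the homomorphism
$\Gamma\to\ZZ$ with $t\mapsto1$, $a\mapsto-1$.

Let $\|\gamma\|$ be the minimum of $\sum_i\log(2+|k_i|)$ over all factorizations
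$\gamma=\prod_ip_i^{k_i}$ with $p_i\in\{a,t\}$. This function is subadditive, and
its sublevel sets are finite. The following comparison is standard.

\begin{lem}\label{lem:norm}
We have $\dist(o,\gamma o)\le C\|\gamma\|$ and
$\|\gamma\|\le C\dist(o,\gamma o)+C$.
\end{lem}

\begin{proof}
For $p\in\{a,t\}$ we have $\dist(o,p^ko)=2\log(2+|k|)+O(1)$, which gives the first
inequality. For the second, remove from $\HH$ an invariant family of disjoint open
horoballs at the cusps, avoiding $o$. The action on the complement $\Omega$ is
cocompact. Choose points $z_0=o,z_1,\dots,z_r=\gamma o$ on the geodesic segment
as follows: $z_{i+1}$ is the first point of $\Omega$ at distance at least $1$ beyond
$z_i$, or $\gamma o$ if there is none. Then $r\le\dist(o,\gamma o)+1$.

Choose $\gamma_i$ with $\gamma_io$ at bounded distance from $z_i$, and with
$\gamma_0=1$, $\gamma_r=\gamma$. Apart from a piece of length at most $1$, the
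segment $[z_i,z_{i+1}]$ lies in one closed horoball. Hence
$\gamma_i^{-1}\gamma_{i+1}=xp^ky$ with $p\in\{a,t\}$ and with $x,y$ in a fixed
finite set. This gives
$\|\gamma_i^{-1}\gamma_{i+1}\|\le C\dist(z_i,z_{i+1})+C$, and we sum over $i$.
\end{proof}

\subsection{The action on branes}
The ring $S$ is a normal domain, since it is a hypersurface ring of dimension at
least two with an isolated singularity. We have $H^0(\cO(k))=S_k$ and
$H^n(\cO(k))=S_{-k}^\vee$, and the other cohomology groups of $\cO(k)$ vanish. The
Serre functor of $D^b(X)$ is $[n]$, and line bundles are spherical.

For a spherical object $E$, the twist $T_E$ of Seidel-Thomas \cite[\S2]{ST} is an
autoequivalence. It fits into triangles
\begin{equation}\label{eq:triangles}
\Hom^*(E,Y)\otimes E\to Y\to T_EY,\qquad
T_E^{-1}Y\xrightarrow{\ \eta\ }Y\to\Hom^*(Y,E)^\vee\otimes E,
\end{equation}
which are natural in $Y$. It is unchanged by shifting $E$. It satisfies
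$T_EE\cong E[1-n]$ and $\Phi T_E\Phi^{-1}\cong T_{\Phi E}$ for Fourier-Mukai
equivalences $\Phi$. Two twists $T_E,T_{E'}$ commute if $\hom(E,E')=0$, and satisfy
the braid relation if $\hom(E,E')=1$.

Put $L=-\otimes\cO(1)$ and $T=T_\cO$. Canonaco-Karp \cite[Theorem 1.1]{CK} proved
that $(LT)^d\cong[2]$ for arbitrary weights. The homomorphism of \cite{CIR} is
given by $\hrho(a)=L$ and $\hrho(t)=T$. We abbreviate $\hrho(\gamma)(Y)$ to
$\gamma Y$ when shifts do not matter. Define
\[
G=\bigoplus_{i=0}^{d-1}\cO(i),\qquad \delta(\gamma)=\hom(G,\gamma G).
\]
The object $G$ is a split generator, so $\delta\ge1$. Serre duality gives
$\delta(\gamma^{-1})=\delta(\gamma)$.

\begin{lem}\label{lem:upper}
We have $\delta(\gamma\gamma')\le C\delta(\gamma)\delta(\gamma')$ and
$\log\delta(\gamma)\le C\|\gamma\|+C$.
\end{lem}

\begin{proof}
For the first inequality we follow \cite{DHKK}. The smooth stack $X\times X$ is the
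quotient of a quasi-affine variety by a torus, so the bundles
$\cO(i)\boxtimes\cO(j)$ split-generate its derived category. By exactness of the
Koszul complex, so does $G^\vee\boxtimes G$. Consider the Fourier-Mukai functors
$\Phi$ which satisfy a bound
\[
\hom(A,\Phi B)\le C_\Phi\hom(A,G)\hom(G,B)\qquad\text{for all }A,B.
\]
Their kernels form a thick subcategory containing $G^\vee\boxtimes G$. Hence the
identity functor satisfies such a bound. Take $A=\gamma^{-1}G$ and $B=\gamma'G$.

The function $\delta(a^k)$ grows polynomially in $|k|$. The function $\delta(t^k)$
grows at most linearly, since the cone of $T^kG\to T^{k+1}G$ is a sum of
$\hom(\cO,G)$ shifts of $\cO$. The second inequality now follows from the first.
\end{proof}

In particular the limit $h(\gamma)=\lim_m\frac1m\log\delta(\gamma^m)$ exists. It is
the categorical entropy of $\hrho(\gamma)$ at parameter zero
\cite[Theorem 2.6]{DHKK}.

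\subsection{Branes at the LG point}
Set $F_i=(LT)^{-i}\cO(1)$ for $i\in\ZZ$. Thus
\[
F_0=\cO(1),\qquad F_1=\cO[n-1],\qquad cF_i=F_{i+1},\qquad \hrho(t_i)=T_{F_i}.
\]
The next proposition is the familiar computation of the endomorphisms of the
stabilized residue field (see \cite{Dyckerhoff}), transported by Orlov equivalence.

\begin{pro}\label{pro:ext}
The space $\Hom^*(F_i,F_{i+k})$ has a basis of monomials
$\theta_I=\prod_{j\in I}\theta_j$, indexed by the subsets with
$w(I)\equiv k\pmod d$. If $w(I)=k$, then $\theta_I$ has degree $|I|$. Composition is
multiplication of monomials, where distinct $\theta_j$ anticommute and
$\theta_j^2=0$. The only exception occurs when $2w_N=d$. In that case $\theta_N^2$ is a
non-zero scalar, and $\theta_N\colon F_i\to F_{i+d/2}[1]$ is an isomorphism.
\end{pro}

\begin{proof}
For $0\le k<d$, let $M_k=\bigoplus_{w(I)\le k}\cO(k-w(I))[\,|I|\,]$, equipped with the
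Koszul differential. We first check that $TL(M_{k-1})\cong M_k$ for $0<k<d$. The
complex $M_{k-1}(1)$ is a subcomplex of $M_k$. The quotient is $Q\otimes\cO$ for a
graded vector space $Q$. The termwise global sections of $M_k$ form the degree $k$
part of the Koszul complex of $R$, which is acyclic. The terms of $M_{k-1}(1)$ have
no higher cohomology. Hence the connecting map $Q[-1]\otimes\cO\to M_{k-1}(1)$
identifies $Q[-1]$ with $\Hom^*(\cO,M_{k-1}(1))$. It is therefore the evaluation map,
as required. Since $M_0=\cO$, we obtain $F_{-k}\cong M_k(1)$ for $0\le k<d$.

Write $W=\sum_jx_jW_j$ with $W_j=\frac{w_j}{d}\partial_jW$. Let $K$ be the graded
matrix factorization $R\otimes\bigwedge(e_1,\dots,e_N)$ with differential
$\sum_j(x_j\iota_j+W_je_j\wedge)$, where $\iota_j$ is contraction. Orlov's equivalence
\cite{Orlov} between graded matrix factorizations and $D^b(X)$ sends $K(k)$ to $M_k[1]$
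for $0\le k<d$. This is the computation in \cite[\S4.2]{CIR}, which does not use the
Gorenstein condition. Since $K(k+d)=K(k)[2]$ and $F_{i-d}\cong F_i[2]$, there is an
equivalence which sends $K(-i)$ to $F_i$ for every $i$.

It remains to compute $H^*\End(K)$. Write $W_j=\sum_ix_iW_{ji}$ with homogeneous
$W_{ji}$. The operators
\[
\theta_j=\iota_j-\sum_iW_{ji}\,e_i\wedge{}\ \colon\ K\to K(-w_j)[1]
\]
are closed, and $\theta_i\theta_j+\theta_j\theta_i=-(W_{ij}+W_{ji})$. The cohomology of
$\End(K)$ for the differential $[\sum_jx_j\iota_j,-]$ has as basis the squarefree
monomials in the $\iota_j$. Filtering by exterior degree, we conclude that the
$\theta_I$ form a basis of $H^*\End(K)$. Each $x_i$ is null-homotopic, so only the
constant terms of the $W_{ij}$ matter. As $N\ge3$, a constant term can occur only for
$i=j=N$ and $2w_N=d$. In that case $W$ does contain $x_N^2$, since otherwise the
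$x_N$-axis would be critical.
\end{proof}

The \emph{width} of a graded vector space is the difference between its highest and
lowest degrees. The space $\Hom^*(\cO(i),\cO(j))$ has width zero for $i\ne j$. If
$2w_N\ne d$, then
\begin{equation}\label{eq:width}
\Hom^*(F_i,F_{i+k})\ \text{ has width at most }n-1\ \text{ for }0<k<d.
\end{equation}
Indeed, its degrees lie in $[1,N-1]$, and subsets of sizes $1$ and $N-1$ never have
the same weight.

\subsection{Statements of the main results}

\begin{thm}\label{thm:metric}
The following are equivalent.

{\rm(i)} The weights satisfy \eqref{eq:star}.

{\rm(ii)} There is $C>0$ such that, for all $\gamma\in\Gamma$,
\[
C^{-1}\dist(o,\gamma o)-C\ \le\ \log\hom\bigl(G,\hrho(\gamma)G\bigr)\ \le\
C\dist(o,\gamma o)+C.
\]

{\rm(iii)} There is $C>0$ such that $C^{-1}\ell(\gamma)\le h(\gamma)\le C\ell(\gamma)$
for all $\gamma\in\Gamma$.

{\rm(iv)} Every hyperbolic element of $\Gamma$ has positive entropy.
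\end{thm}

\begin{thm}\label{thm:kernel}
{\rm(i)} If \eqref{eq:star} holds, then $\hrho$ is injective. Moreover, the subgroup of
$\Auteq(D^b(X))$ generated by $L$ and $T$ has the single defining relation
$(LT)^d=(TL)^d$.

{\rm(ii)} The kernel of $\hrho$ contains the hyperbolic element
\begin{alignat*}{2}
&t_0t_1t_0^{-1}t_1^{-1}&&\text{if }w_1>1;\\
&t_0t_mt_0t_m^{-1}t_0^{-1}t_m^{-1}\qquad&&\text{if }j\ge2\text{ and }
w_j>m:=w_1+\dots+w_{j-1};\\
&t_0t_{d/2}^{-1}&&\text{if }2w_N=d.
\end{alignat*}

{\rm(iii)} Suppose that $N\ge4$, that $2w_N=d$, and that $(w_1,\dots,w_{N-1})$
satisfies \eqref{eq:star}. Then the kernel of $\hrho$ is the normal closure of
$t_0t_{d/2}^{-1}$.
\end{thm}

The next statement shows that much of this entropy is invisible to the quantum
$D$-module. It applies, for example, to the sextic threefold in $\PP(1,1,1,1,2)$.

\begin{cor}\label{cor:torelli}
Suppose that \eqref{eq:star} holds, $N$ is odd and $d$ is even. Then the image of
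$\hrho$ contains a non-abelian free group which acts trivially on the numerical
$K$-group, and all of whose non-trivial elements have positive entropy.
\end{cor}

\section{Computing morphisms along a loop}\label{sec:triangular}

In this section and the next we assume \eqref{eq:star}. All morphisms are homogeneous
elements of the spaces $\Hom^*$.

\subsection{Triangular systems}

\begin{defn}
Let $e=(A,B)$ and $e'=(A',B')$ be pairs of objects with $\Hom^*(A,B)\neq0$. A
\emph{triangular system} of size $m$ for a non-zero morphism $f\colon A\to B$ consists
of morphisms $\alpha_r\colon B\to B'$ and $\beta_r\colon A'\to A$, $1\le r\le m$, such
that
\[
\alpha_rf\beta_r\ne0\quad\text{for all }r,\qquad
\alpha_sf\beta_r=0\quad\text{for }s<r.
\]
Let $\mu(e,e')$ be the largest $m\ge0$ such that every non-zero $f$ has a triangular
system of size $m$.
\end{defn}

This number does not change if we shift any of the four objects, or apply one
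autoequivalence to all of them. For given $f$ and $\alpha\colon B\to B'$, we put
\[
U(\alpha)=\Hom^*(B',A')\circ\alpha f\ \subset\ \Hom^*(A,A').
\]

\begin{lem}\label{lem:formal}
{\rm(i)} $\mu(e,e')\le\hom(B,B')$.

{\rm(ii)} $\mu(e,e'')\ge\mu(e,e')\,\mu(e',e'')$.

{\rm(iii)} Morphisms $\alpha_1,\dots,\alpha_m$ extend to a triangular system for $f$ if
and only if $U(\alpha_r)\not\subset\sum_{s<r}U(\alpha_s)$ for every $r$.
\end{lem}

\begin{proof}
(i) The $\alpha_r$ are linearly independent: compose a linear relation with $f\beta_r$,
where $r$ is the largest index occurring in it.

(ii) Take a system $(\alpha_r,\beta_r)$ for $f$. For each $r$, take a system
$(\alpha'_{rp},\beta'_{rp})$ for $\alpha_rf\beta_r$. The pairs
$(\alpha'_{rp}\alpha_r,\ \beta_r\beta'_{rp})$, ordered lexicographically, form a
triangular system for $f$.

(iii) By Serre duality, $\alpha f\beta$ vanishes if and only if the trace of
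$\theta\alpha f\beta\in\Hom^*(A',A')$ vanishes for all $\theta\colon B'\to A'$. This
says that $\beta$ annihilates $U(\alpha)$ under the perfect pairing between
$\Hom^*(A',A)$ and $\Hom^*(A,A')$. The subspaces $U(\alpha)$ are graded, so the
$\beta_r$ can be chosen homogeneous.
\end{proof}

We use the two pairs
\[
e^+=(\cO,\cO(1)),\qquad e^-=(\cO(1),\cO).
\]
Up to shifts, these are $(F_1,F_0)$ and $(F_0,F_1)$. A \emph{syllable} is an element
$a^k$ with $k\ne0$, or $c^k$ with $0<k<d$. In a \emph{reduced word} the two kinds of
syllables alternate. We put
\[
\pin(a^k)=\pout(c^k)=e^+,\qquad\pout(a^k)=\pin(c^k)=e^-.
\]
For a reduced word $\omega=\sigma_1\cdots\sigma_m$, we define
\[
\mu(\omega)=\mu\bigl(\pin(\sigma_1),\ \omega\cdot\pout(\sigma_m)\bigr).
\]
Since $\pout(\sigma_i)=\pin(\sigma_{i+1})$, Lemma \ref{lem:formal} gives
\begin{equation}\label{eq:super}
\delta(\omega)\ge\mu(\omega),\qquad\mu(\omega\omega')\ge\mu(\omega)\mu(\omega'),
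\end{equation}
the latter whenever the concatenation $\omega\omega'$ is reduced.

\subsection{Single syllables}

\begin{lem}\label{lem:sums}
For $2\le j\le N$, every integer in $[0,w_3+\dots+w_j]$ is $w(I)$ for some
$I\subset\{3,\dots,j\}$.
\end{lem}

\begin{proof}
Condition \eqref{eq:star} gives $w_j\le1+w_3+\dots+w_{j-1}$ for $j\ge3$. The lemma
follows by induction on $j$.
\end{proof}

\begin{lem}\label{lem:syllable}
We have $\mu(c^k)\ge1$ for $0<k<d$, and $\mu(a^k)\ge|k|$ for $k\ne0$.
\end{lem}

\begin{proof}
For $c^k$ the two pairs are $(F_0,F_1)$ and $(F_{k+1},F_k)$. A linear change of the
$\theta_j$ of weight one preserves the relations in Proposition \ref{pro:ext}, so we
may assume $f=\theta_1$. Choose $I\subset\{3,\dots,N\}$ with $w(I)=k-1$. Then
$U(\theta_I)$ contains $\theta_2\theta_I\theta_1\ne0$.

For $a^k$ the pairs are $(\cO,\cO(1))$ and $(\cO(k+1),\cO(k))$, and $f\in S_1$. Put
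$m=|k|$. For $1\le r\le m$, put
\[
y_r=x_1^{m-r}x_2^{r-1},\qquad U_r=S_1y_rf\subset S_{m+1}.
\]
We claim that $U_r\not\subset Z:=\sum_{s<r}U_s$. This is clear for $r=1$. If it failed
for some $r>1$, then multiplication by $x_2/x_1$ would preserve the non-zero
finite-dimensional subspace $Z$ of the fraction field of $S$. It would have an
eigenvector, so $x_2/x_1$ would be constant. This is false, and the claim follows.

If $k>0$, take $\alpha_r=y_r$ and apply Lemma \ref{lem:formal}(iii). If $k<0$, then
$\alpha$ ranges over $S_{m+1}^\vee$ and $\beta$ over $S_{m-1}$. Here $\alpha f\beta=0$
precisely when $\alpha$ annihilates $S_1\beta f$. Take $\beta_r=y_{m+1-r}$, and let
$\alpha_r$ be non-zero on $U_{m+1-r}$ and zero on $U_1,\dots,U_{m-r}$.
\end{proof}

By \eqref{eq:super}, it follows that $\mu(\omega)\ge1$ for every reduced word. We need
two further sources of growth.

\subsection{Corners}

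\begin{lem}\label{lem:corner}
Let $0<u,v<d$ with $(u,v)\ne(d-1,d-1)$. Then $\mu(c^ua^{-1}c^v)\ge2$.
\end{lem}

\begin{proof}
Apply $c^{-u}$ and use $a^{-1}=tc$. The two pairs become $(F_{-u},F_{1-u})$ and
$(TF_{v+2},TF_{v+1})$. As before we may assume $f=\theta_1$. Since $T=T_{F_1}$, the first
triangle in \eqref{eq:triangles} gives an exact sequence
\[
\Hom^*(Y,TZ)\xrightarrow{\ \partial\ }\Hom^*(F_1,Z)\otimes\Hom^*(Y,F_1)
\longrightarrow\Hom^*(Y,Z).
\]
It is natural in $Y$ and $Z$, and its second map is composition.

Call a pair $(J,J')$ of subsets of $\{2,\dots,N\}$ \emph{admissible} if $w(J)=u$,
$w(J')=v$ and $J\cap J'\ne\emptyset$. For such a pair $\theta_{J'}\theta_J=0$. Hence there
is $\alpha\colon F_{1-u}\to TF_{v+1}$ with $\partial\alpha=\theta_{J'}\otimes\theta_J$. By
naturality, $\partial U(\alpha)$ is spanned by the tensors
\[
\theta_i\theta_{J'}\otimes\theta_J\theta_1,\qquad w_i=1.
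\]
The tensor with $i=1$ is non-zero, and it is the only one whose first factor involves
$\theta_1$. Therefore, for two distinct admissible pairs, neither of the spaces
$U(\alpha)$ contains the other. By Lemma \ref{lem:formal}(iii), it suffices to find two
admissible pairs.

Lemma \ref{lem:sums} gives an admissible pair with $2\in J\cap J'$. Since
$(u,v)\ne(d-1,d-1)$, there is a least $q\in\{3,\dots,N\}$ outside $J\cap J'$. We have
$w_q-1\le w_3+\dots+w_{q-1}$. So Lemma \ref{lem:sums} gives
$P\subset\{2,\dots,q-1\}\subset J\cap J'$ with $w(P)=w_q$. In each of $J,J'$ which does not
contain $q$, replace $P$ by $\{q\}$. Both resulting sets contain $q$, so they form a second
admissible pair.
\end{proof}

\subsection{Winding around the conifold point}
Call the syllables $a,c$ \emph{positive}, and the syllables $a^{-1},c^{-1}$
\emph{negative}. By \eqref{eq:group}, a string of positive syllables is essentially a power
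of an inverse spherical twist. Linear growth of Hom spaces under such powers goes back to
Keating \cite{Keating}. We need it for $\mu$, so that the contributions of different strings
multiply.

\begin{lem}\label{lem:run}
Let $\sigma\omega\sigma'$ be a reduced word, where $\omega$ consists of $m\ge1$ positive
syllables and the syllables $\sigma,\sigma'$ are not positive. Then
$\mu(\sigma\omega\sigma')\ge\lfloor m/2\rfloor+1$.
\end{lem}

\begin{proof}
Put $b=\lfloor m/2\rfloor$. Write $\omega=\pi^b\omega_0$, where $\pi\in\{ac,ca\}$ starts
with the first syllable of $\omega$, and $\omega_0$ has at most one syllable. Put
\[
(A,B)=\pin(\sigma),\qquad(A',B')=\sigma\omega_0\sigma'\cdot\pout(\sigma').
\]
Let $E$ be the second entry of $\sigma\cdot\pout(\sigma)$. By \eqref{eq:group}, $\pi$ acts
as the inverse twist by the second entry of $\pout(\sigma)$. Hence the reduced word
$\sigma\pi^i\omega_0\sigma'$ leads from $(A,B)$ to
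\[
(A_i,B_i):=(T_E^{-i}A',\,T_E^{-i}B'),\qquad 0\le i\le b.
\]

\smallskip\noindent{\bf(Step 1)}
The space $\Hom^*(B,E)$ has width at most $n-1$. Indeed, up to shift it is either
$\Hom^*(\cO(1),\cO(k))$ with $k\ne1$, or $\Hom^*(F_1,F_k)$ with $1<k<d$; see
\eqref{eq:width}. For a positive syllable $\tau$, the pairs $\pin(\tau)$ and
$\tau\cdot\pout(\tau)$ have the same second entry up to shift. So the same argument applies
to $\Hom^*(E,B')$. Say its degrees lie in $[p,p+n-1]$. From $T_EE\cong E[1-n]$ and Serre
duality we get
\begin{equation}\label{eq:degrees}
\begin{aligned}
&\Hom^*(E,B_i)\ \text{ lies in degrees }\ge p-i(n-1),\\
&\Hom^*(B_j,E)\ \text{ lies in degrees }\ge1-p+j(n-1).
\end{aligned}
\end{equation}

\smallskip\noindent{\bf(Step 2)}
Fix a non-zero $f\colon A\to B$. Concatenate triangular systems of size one for $\sigma$ and
for $\pi^i\omega_0\sigma'$. This gives a composite
\[
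\alpha_i\colon B\xrightarrow{\ \alpha'\ }E\xrightarrow{\ \alpha''\ }B_i
\qquad\text{with }U(\alpha_i)\ne0.
\]
We claim that $\alpha_i$ lifts along the maps $B_b\xrightarrow{\eta}\cdots
\xrightarrow{\eta}B_i$. Suppose that $g\colon B\to B_j$ is a lift, where $i\le j<b$. By
\eqref{eq:triangles}, it lifts to $B_{j+1}$ if $\varphi g=0$ for every non-zero
$\varphi\colon B_j\to E$. Since $\alpha'\ne0$ and $\Hom^*(B,E)$ has width less than $n$,
every morphism $B\to E$ of degree at least $\deg\alpha'+n$ vanishes.

If $j>i$, then \eqref{eq:degrees} gives
\[
\deg(\varphi g)\ge\deg\alpha'+1+(j-i)(n-1)\ge\deg\alpha'+n.
\]
If $j=i$, then $\varphi\alpha''\in\Hom^*(E,E)$ has positive degree by \eqref{eq:degrees}. It
is therefore zero or of degree $n$. In both cases $\varphi g=0$. This proves the claim. Let
$\tilde\alpha_i\colon B\to B_b$ be a lift.

\smallskip\noindent{\bf(Step 3)}
By Serre duality, the map $Y\to\Hom^*(Y,E)^\vee\otimes E$ is injective on $\Hom^*(E,-)$.
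Hence $\eta$ kills every morphism from $E$, and so $\eta\alpha_j=0$ for $j\geq1$. Let
$\eta_i\colon\Hom^*(A,A_b)\to\Hom^*(A,A_i)$ be induced by the maps $\eta$. Since $\eta$ is
natural and $T_E$ is an equivalence, we obtain
\[
\eta_iU(\tilde\alpha_i)=U(\alpha_i)\ne0,\qquad
\eta_iU(\tilde\alpha_j)=0\quad\text{for }j>i.
\]
By Lemma \ref{lem:formal}(iii), the sequence $\tilde\alpha_b,\dots,\tilde\alpha_0$ extends to
a triangular system for $f$.
\end{proof}

\section{The global estimate}\label{sec:global}

\begin{pro}\label{pro:lower}
Under \eqref{eq:star}, we have $\|\gamma\|\le C\log\delta(\gamma)+C$ for all
$\gamma\in\Gamma$.
\end{pro}

\begin{proof}
Call a syllable $a^k$ \emph{long} if $|k|\ge2$. Multiplying $\gamma$ on each side by
$a^{\pm2}$ changes $\|\gamma\|$ and $\log\delta(\gamma)$ by bounded amounts, by Lemma
\ref{lem:upper}. So we may assume that the reduced word of $\gamma$ begins and ends with long
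syllables. Put $\lambda=\log\delta(\gamma)=\log\delta(\gamma^{-1})$. Every syllable has
$\mu\ge1$. Hence \eqref{eq:super} gives
\begin{equation}\label{eq:disjoint}
\sum_i\log\mu(\omega_i)\le\lambda
\end{equation}
for any family of pairwise disjoint subwords $\omega_i$ of $\gamma$, and likewise of
$\gamma^{-1}$.

Cut the word into \emph{blocks} of three kinds: long syllables, syllables $c^k$ with
$2\le k\le d-2$, and \emph{runs}. A run is a maximal string of positive syllables or a
maximal string of negative syllables. Let $\nu$ be the number of blocks. By \eqref{eq:group},
a run of length $m$ has norm at most $C(1+\log m)$. Therefore
\begin{equation}\label{eq:blocks}
\|\gamma\|\le C\Bigl(\nu+\sum_{\text{long }a^k}\log|k|+\sum_{\text{runs}}\log m\Bigr).
\end{equation}
We bound the three terms in turn.

Lemma \ref{lem:syllable} and \eqref{eq:disjoint} give $\sum\log|k|\le\lambda$. In particular
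there are at most $\lambda/\log2$ long syllables.

Enlarge each positive run by its two neighbouring syllables. The first, third, fifth, \dots\
of these subwords are pairwise disjoint, and so are the remaining ones. We have
$\log m\le2\log(\lfloor m/2\rfloor+1)$. So Lemma \ref{lem:run} and \eqref{eq:disjoint} bound
the sum of $\log m$ over positive runs by $4\lambda$. The negative runs of $\gamma$ are the
positive runs of $\gamma^{-1}$, and obey the same bound.

Finally, call a syllable $a^{\epsilon}$, $\epsilon=\pm1$, \emph{exposed} if its two neighbours
are not both $c^{\epsilon}$. Lemma \ref{lem:corner} applies to each exposed $a^{-1}$ together
with its neighbours. Taking every second one as above, we find at most $2\lambda/\log2$ of
them. Passing to $\gamma^{-1}$ gives the same bound for the exposed syllables $a$. Each boundary
between two blocks is adjacent to a power of $a$, and this power is long or exposed. Hence
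$\nu-1\le10\lambda/\log2$. The proposition follows from \eqref{eq:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}{\rm(i)}]
The function $\delta$ is constant on the kernel of $\hrho$. By Proposition \ref{pro:lower} the
kernel is finite. A finite normal subgroup of a free product of two non-trivial groups is
trivial, so $\hrho$ is injective.

For the presentation we argue as in \cite{BT}. In the group
$\langle x,y\mid(xy)^d=(yx)^d\rangle$, the element $(xy)^d$ is central and the quotient by it is
$\Gamma$. The assignment $x\mapsto L$, $y\mapsto T$ sends this element to $[2]$, which has
infinite order. It induces $\hrho$ on the quotient. Hence it is injective.
\end{proof}

\section{Construction of relations and of geodesics with zero entropy}\label{sec:relations}

We no longer assume \eqref{eq:star}.

\subsection{Relations}

\begin{proof}[Proof of Theorem \ref{thm:kernel}{\rm(ii)}]
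We apply Proposition \ref{pro:ext}. If $w_1>1$, no subset has weight one. Thus
$\hom(F_0,F_1)=0$, and the two twists commute. If $w_j>m=w_1+\dots+w_{j-1}$, then
$\{1,\dots,j-1\}$ is the only subset of weight $m$. Thus $\hom(F_0,F_m)=1$, and the two twists
satisfy the braid relation. If $2w_N=d$, then $F_0\cong F_{d/2}[1]$, and the two twists agree.
The three resulting elements are non-trivial words in the $t_i$ of total exponent zero. They are
hyperbolic by \S\ref{subsec:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}{\rm(iii)}]
Put $d'=d/2\ge3$ and $Z=(LT)^{-d'}$. By Proposition \ref{pro:ext}, $ZF_i\cong F_i[-1]$. So $Z$
commutes with $T=T_{F_1}$, and hence with $L$. It follows that $ZG\cong G[-1]$. Therefore
$\delta$, and the action on the translates of $e^\pm$ up to shifts, descend to
\[
\Gamma'=\langle a\rangle*\langle c\mid c^{d'}=1\rangle.
\]

Sections \ref{sec:triangular} and \ref{sec:global} now apply to $\Gamma'$, with $d'$ in place of
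$d$ and with subsets of $\{1,\dots,N-1\}$ in place of subsets of $\{1,\dots,N\}$. Indeed, they
use the weights only through three facts. First, $w_1=w_2=1$ and the inequalities in
\eqref{eq:star} hold for $j\le N-1$. Second, $\theta_1,\dots,\theta_{N-1}$ generate an exterior
algebra of total weight $d'$. Third, \eqref{eq:width} holds for $0<k<d'$, since the degrees then
lie in $[1,N-2]$.

As in part (i), the kernel of $\hrho$ has trivial image in $\Gamma'$. The relation $t_0=t_{d'}$
says exactly that $c^{d'}$ is central. After imposing it, the kernel of the map to $\Gamma'$ is
$\{1,c^{d'}\}$. Finally $\hrho(c^{d'})\ne1$, because $Z\cO\cong\cO[-1]$ is not an even shift of
$\cO$.
\end{proof}

\subsection{The case of equality}
We use the known principle that the product of the twists along an exceptional collection acts
on that collection as its Serre functor, up to shift; compare \cite{HLS}. We include the argument
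in the form needed here.

\begin{pro}\label{pro:zero}
Suppose that $w_j\ge m:=w_1+\dots+w_{j-1}$ for some $j\ge3$. Then $\gamma=(ta)^ma^{-m}$ is
hyperbolic, and $\delta(\gamma^r)$ grows at most polynomially in $r$.
\end{pro}

\begin{proof}
We have $2\le m<d$, and $\gamma$ is conjugate to the cyclically reduced word $c^{-m}a^{-m}$. By
the conjugacy theorem for free products, it is not conjugate to a power of $a$, of $c$, or of
$t=a^{-1}c^{-1}$. So it is hyperbolic.

On a weighted projective stack with sum of weights $m$, any $m$ consecutive line bundles
$\cO(i),\dots,\cO(i+m-1)$ form a full strong exceptional collection \cite{AKO}. Apply this to
$\PP'=\PP(w_1,\dots,w_{j-1})$ and, with $d$ in place of $m$, to $\PP(\uw)$. Since $w_j\ge m$,
the collections $\cO,\dots,\cO(m-1)$ on these two stacks have the same endomorphism algebra. We
obtain a fully faithful exact functor $D^b(\PP')\to D^b(\PP(\uw))$ which matches them. For
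$i\in\ZZ$, let $E_i$ be the restriction to $X$ of the image of $\cO_{\PP'}(i)$.

As $X$ is anticanonical, exceptional objects of $\PP(\uw)$ restrict to spherical objects. If
$(P,Q)$ is an exceptional pair, then $\Hom^*(P,Q(-d))=0$ by Serre duality. So restriction
preserves $\Hom^*(P,Q)$, and the left mutation of $Q$ through $P$ restricts to
$T_{P|_X}(Q|_X)$. On $\PP'$, the left mutation of $\cO(i+m-1)$ through
$\cO(i),\dots,\cO(i+m-2)$ is a shift of $\cO(i-1)$, because the latter generates their right
orthogonal. Hence
\[
T_{E_i}\cdots T_{E_{i+m-2}}(E_{i+m-1})\cong E_{i-1}\quad\text{up to shift.}
\]
By the conjugation formula for twists, $\Theta=T_{E_i}\cdots T_{E_{i+m-1}}$ is independent of
$i$. It follows that $\Theta E_i$ is a shift of $E_{i-m}$ for every $i$. Taking $i=0$ in the
definition gives $\Theta=(TL)^mL^{-m}=\hrho(\gamma)$.

The cone of $G\to\Theta G$ is a finite iterated extension of shifts of $E_0,\dots,E_{m-1}$.
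Applying $\Theta^r$, we find
\[
\delta(\gamma^{r+1})\le\delta(\gamma^r)+C\sum_{i=0}^{m-1}\hom(G,E_{i-rm}).
\]
Now $\cO_{\PP'}(i)$ is an iterated extension of shifts of $\cO,\dots,\cO(m-1)$. The
multiplicities are the dimensions of its Hom spaces with the dual exceptional collection, and
these grow polynomially in $|i|$. So $\hom(G,E_i)$ grows polynomially in $|i|$, and the claim
follows.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Lemmas \ref{lem:norm} and \ref{lem:upper} and Proposition \ref{pro:lower} show that (i) implies
(ii). To get (iii), apply (ii) to $\gamma^m$, divide by $m$ and let $m\to\infty$. Clearly (iii)
implies (iv).

Suppose that (i) fails. If $w_2>1$, then $w_1>1$ or $w_2>w_1$, and Theorem
\ref{thm:kernel}(ii) gives a hyperbolic element in the kernel of $\hrho$. Otherwise
$w_j\ge w_1+\dots+w_{j-1}$ for some $j\ge3$, and Proposition \ref{pro:zero} applies. In both
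cases a hyperbolic element has entropy zero, so (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torelli}]
The element $c^{d/2}$ exchanges $F_0$ and $F_{d/2}$ up to even shifts. The Euler pairing $\chi$
is skew-symmetric, because $n$ is odd. Hence $\chi(F_0,F_{d/2})=0$. A twist $T_E$ acts on the
numerical $K$-group by $v\mapsto v-\chi(E,v)[E]$. So the commutator of $t_0$ and $t_{d/2}$ acts
trivially, and so does its normal closure $H$ in $\Gamma$.

The group $H$ is a non-trivial normal subgroup of the free group on the $t_i$, so it is free and
non-abelian. Its non-trivial elements have total exponent zero, so they are hyperbolic. By
Theorems \ref{thm:metric} and \ref{thm:kernel}(i), the group $\hrho(H)$ has the required
properties.
\end{proof}

\end{document}
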